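\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\qA}{\dim_{\mathrm{qA}}}
\numberwithin{equation}{section}

\title[A one-scale proof of the projection bounds]
{A One-Scale Proof of the Projection Bounds\\
for Intermediate Dimensions of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Zang, Zhao, Zhao and Zhou that
bounds the upper and lower intermediate dimensions of typical orthogonal
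projections of a measure in terms of its quasi-Assouad dimension.
The proof consists of a mass estimate for a single ball and one
application of the Borel--Cantelli lemma. It needs neither the kernels
of intermediate dimension theory nor continuity in the parameter $\theta$.
A small modification gives their two-parameter estimate for transversal
families.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Angelini, Molter and Tejada~\cite{AMT} defined the intermediate dimensions
of a measure. These are large when, for small $r$, some point of the
support has little mass in every ball around it with radius in the window
$[r,r^\theta]$. A projection may place distant mass on top of such a
point. To bound the projected dimensions from below, one has to limit the
mass that arrives in this way.

For box and packing dimensions of sets in $\R^n$, Falconer and
Howroyd~\cite{FH} showed that a typical projection to an $m$-plane
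increases the reciprocal of the dimension by at most $1/m-1/n$. Falconer
and Mattila~\cite{FM} treated the packing dimension of measures, using a
growth estimate for the mass of concentric balls. Refinements involving
Assouad-type dimensions are due to Falconer, Fraser and
Shmerkin~\cite{FFS} for sets and to Angelini~\cite{Ang} for measures.
Intermediate dimensions of measures are typically preserved if the Assouad
dimension is less than $m$ \cite{AMT}, and more generally if the
quasi-Assouad dimension is at most $m$ \cite[Theorem~C]{ZZZZb}.
Zang, Zhao, Zhao and Zhou~\cite{ZZZZ} found the sharp bound for every
value of the quasi-Assouad dimension. This note gives a simpler proof of
their theorem.

Fix integers $1\le m<n$ and a finite Borel measure $\mu\ne0$ on $\R^n$
whose support $K$ is compact. The Grassmannian $G(n,m)$ carries its
invariant probability measure $\gamma_{n,m}$. We denote the orthogonal
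projection onto $V\in G(n,m)$ by $P_V$, and the image of $\mu$ under
$P_V$ by $\mu_V$. With $1/0=\infty$ and $1/\infty=0$, put
\begin{equation}\label{eq:eta}
 q=\qA\mu,\qquad
 \eta=\left(\frac1m-\frac1q\right)_+=\frac1m-\frac1{\max\{q,m\}}.
\end{equation}
The symbol $D_\theta$ stands for either $\overline{\dim}_\theta$ or
$\underline{\dim}_\theta$, with the same choice throughout a formula.

\subsection{Projection bounds and preservation}

The following is \cite[Theorem~1.1]{ZZZZ}. It allows $q$ and the
intermediate dimensions to be infinite.

\begin{theorem}\label{thm:main}
For $\gamma_{n,m}$-almost every $V\in G(n,m)$, the inequalities
\begin{equation}\label{eq:main}
 \left[\frac1{D_\theta\mu}+\left(\frac1m-\frac1q\right)_+\right]^{-1}
 \le D_\theta\mu_V\le D_\theta\mu
\end{equation}
hold simultaneously for all $0<\theta\le1$ and for both the upper and the
lower intermediate dimension.
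\end{theorem}

In particular, almost every projection preserves both dimension functions
if $q\le m$. Examples attaining the lower bound are given in
\cite[Theorem~7.1]{ZZZZ}; we do not revisit them.

\subsection{Transversal families}

In \cite{ZZZZ}, Theorem~\ref{thm:main} is deduced from an estimate for
transversal families of maps, in which the source and the image may have
different parameters. That estimate also underlies the results there on
radial projections and exceptional sets. Our method recovers it as well;
see Theorem~\ref{thm:transversal}.

\subsection{Methods and organization}

The proof in \cite{ZZZZ} handles a whole window at once, through the
three-piece kernels of Burrell, Falconer and Fraser~\cite{BFF}. It
estimates the potential at a point of small mass in several ranges
\cite[Lemma~3.2]{ZZZZ} and compares this kernel with the average of a
truncated one \cite[Lemma~4.1]{ZZZZ}. Continuity in $\theta$ is used twice:
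to enlarge the window, and to pass from rational parameters to all
parameters. The argument in \cite{ZZZZb} also uses an enlarged window and
kernel averaging.

We treat the radii one at a time. If a ball of radius about $R$ has mass
at most $R^t$, and $b>1+\eta t$, then the ball of radius $R^b$ about the
projected centre has average mass $O(R^t)$. The exponent $b$ does not
depend on $R$, and the map $R\mapsto R^b$ carries $[r,r^\theta]$ onto
$[r^b,(r^b)^\theta]$. Thus the one-ball estimate already transfers
windows, and no kernel is needed. Two further choices remove the need for
continuity. We apply the growth bound with a smaller inner radius, where
monotonicity controls the mass, so the window need not be enlarged. We
also attach the test points to pairs of dyadic scales, so the set of good
directions is chosen without reference to $\theta$.

The remaining ingredients are not new. Averaging over directions by
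Fubini's theorem goes back to Kaufman~\cite{Kau}. Controlling projected
mass by a growth bound follows \cite{FM}. The use of test points of small
mass, and the elementary integral \eqref{eq:tail-integral}, are as in
\cite{ZZZZ}. The only result we quote without proof is the standard
Grassmannian estimate \eqref{eq:grassmann}.

Section~\ref{sec:definitions} gives the definitions.
Section~\ref{sec:one-scale} contains the one-ball estimate, and
Section~\ref{sec:bounds} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:transversal} treats transversal families and is not
needed for that proof.

\section{Dimensions of measures}\label{sec:definitions}

Balls are closed, and $\inf\varnothing=\infty$. We write $A\lesssim B$ if
$A\le CB$, where $C$ may depend on the measures and exponents but not on
points or radii. The first definition is from \cite{AMT} and the second
from \cite{HHT}; we use them in the form given in \cite{ZZZZ}.

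\begin{definition}\label{def:intermediate}
For $0<\theta\le1$, consider the condition
\begin{equation}\label{eq:condition}
 \text{every $x\in K$ has a radius $u\in[r,r^\theta]$ with }
 \mu(B(x,u))\ge cu^s.
\end{equation}
Then $\overline{\dim}_\theta\mu$ is the infimum of those $s\ge0$ for
which, with some fixed $c>0$, it holds for all sufficiently small $r$.
For $\underline{\dim}_\theta\mu$, it need only hold along a sequence
$r\to0$.
\end{definition}

\begin{definition}\label{def:qA}
For $\varepsilon>0$, let $H(\varepsilon)$ be the infimum of those $Q\ge0$
for which there are $C>0$ and $0<R_*\le1$ with
\begin{equation}\label{eq:growth}
 \mu(B(x,\rho))\le C(\rho/u)^Q\mu(B(x,u)),
 \qquad x\in K,\quad 0<\rho\le R_*,\quad 0<u\le\rho^{1+\varepsilon}.
\end{equation}
The quasi-Assouad dimension is
$\qA\mu=\lim_{\varepsilon\downarrow0}H(\varepsilon)$.
\end{definition}

Since $H$ is nonincreasing, \eqref{eq:growth} is available for every
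finite $Q>q$ and every $\varepsilon>0$. Constant multiples of $\mu$ have
the same dimensions, so from now on $\mu(K)=1$.

To treat the upper and lower dimensions together, set
\[
 d_\theta(\mu,r)=\sup_{x\in K}\ \inf_{r\le u\le r^\theta}
 \frac{\log\mu(B(x,u))}{\log u},\qquad 0<r<1.
\]
The next lemma restates Definition~\ref{def:intermediate}. A similar
formula for sets appears in \cite[Section~3]{Zhang}.

\begin{lemma}\label{lem:formula}
We have $\overline{\dim}_\theta\mu=\limsup_{r\to0}d_\theta(\mu,r)$ and
$\underline{\dim}_\theta\mu=\liminf_{r\to0}d_\theta(\mu,r)$.
\end{lemma}

\begin{proof}
If $d_\theta(\mu,r)<s$, then \eqref{eq:condition} holds with $c=1$.
Conversely, \eqref{eq:condition} implies
$d_\theta(\mu,r)\le s+|\log c|/(\theta|\log r|)$. Apply these two facts
for all small $r$, or along a sequence.
\end{proof}

\section{The one-scale mass estimate}\label{sec:one-scale}

We use the bound \cite[Lemma~3.11]{Mat}
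\begin{equation}\label{eq:grassmann}
 \gamma_{n,m}\{V:|P_Vz|\le u\}\lesssim(u/|z|)^m,
 \qquad z\in\R^n\setminus\{0\},\quad u>0.
\end{equation}

The exponent in the next lemma has a simple meaning. Under $q$-power
growth, a mass $R^t$ at radius $R$ cannot reach size one before radius
about $L=R^{1-t/q}$. When $q>m$, the mass outside the ball therefore acts
at worst like a unit mass at distance $L$. It contributes $(u/L)^m$ on
average to a projected ball of radius $u$, and this equals $R^t$ when
$u=R^{1+\eta t}$.

\begin{lemma}\label{lem:one-scale}
Let $t>0$ and $b>1+\eta t$. If $x\in K$ and $0<R\le1$ satisfy
$\mu(B(x,R/2))\le R^t$, then
\begin{equation}\label{eq:one-scale}
 \int\mu_V(B(P_Vx,R^b))\,d\gamma_{n,m}(V)\lesssim R^t.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, the left side equals
$\int\gamma_{n,m}\{V:|P_V(y-x)|\le R^b\}\,d\mu(y)$. The ball $B(x,R/2)$
contributes at most $R^t$. By \eqref{eq:grassmann}, it therefore suffices
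to show that
\begin{equation}\label{eq:tail}
 I:=\int_{|y-x|>R/2}|x-y|^{-m}\,d\mu(y)\lesssim R^{t-bm}.
\end{equation}
Trivially $I\le(R/2)^{-m}$. This proves \eqref{eq:tail} when $q=\infty$,
since then $bm-t>m$.

Let $q<\infty$. By \eqref{eq:eta}, we can choose $Q>\max\{q,m\}$ so that
\[
 \varepsilon:=b-1-t\left(\frac1m-\frac1Q\right)>0,
 \qquad\text{and we put}\quad L=R^{1+\varepsilon-t/Q}=R^{b-t/m}.
\]
Take $R_*$ from \eqref{eq:growth}. We may assume $R\le R_*$, as otherwise
the trivial bound suffices. Apply \eqref{eq:growth} with
$u=(R/2)^{1+\varepsilon}$. Since $\mu(B(x,u))\le\mu(B(x,R/2))\le R^t$, we
get
\[
 \mu(B(x,\rho))\lesssim(\rho/R^{1+\varepsilon})^QR^t=(\rho/L)^Q,
 \qquad R/2\le\rho\le R_*.
\]
This bound extends to $\rho>R_*$, because compactness of the support gives
$\mu(B(x,\rho))\le1\lesssim\mu(B(x,R_*))$ uniformly in $x\in K$.
As $Q>m$, Tonelli's theorem now yields
\begin{equation}\label{eq:tail-integral}
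 I\le m\int_{R/2}^\infty\mu(B(x,\rho))\,\frac{d\rho}{\rho^{m+1}}
 \lesssim\int_0^\infty\min\{1,(\rho/L)^Q\}\,\frac{d\rho}{\rho^{m+1}}
 \lesssim L^{-m}=R^{t-bm}.
\end{equation}
This proves \eqref{eq:tail}.
\end{proof}

\section{Projection bounds for all parameters}\label{sec:bounds}

It remains to make Lemma~\ref{lem:one-scale} hold for individual
directions and all windows. There are only polynomially many dyadic
windows above the scale $2^{-j}$, so this costs a logarithmic factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.}
The support of $\mu_V$ is $P_VK$, and
$\mu_V(B(P_Vx,u))\ge\mu(B(x,u))$. Hence
$d_\theta(\mu_V,r)\le d_\theta(\mu,r)$ for every $V$, and
Lemma~\ref{lem:formula} applies.

\smallskip
\emph{Choice of directions.}
Fix $t>0$ and $b>1+\eta t$, and write $R_k=2^{-k}$. For integers
$1\le i\le j$, let
\begin{equation}\label{eq:test-sets}
 K_{ij}=\{x\in K:\mu(B(x,R_k/2))\le R_k^t\text{ for all }i\le k\le j\}.
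\end{equation}
Choose a point $x_{ij}\in K_{ij}$ whenever this set is nonempty.
By Lemma~\ref{lem:one-scale} and Markov's inequality, each of the bounds
\begin{equation}\label{eq:good}
 \mu_V(B(P_Vx_{ij},R_k^b))\le j^4R_k^t,
 \qquad 1\le i\le k\le j,\quad K_{ij}\ne\varnothing,
\end{equation}
fails on a set of directions of measure $\lesssim j^{-4}$. For each $j$
there are at most $j^2$ such bounds. By the Borel--Cantelli lemma, there
is a set $\mathcal V_{t,b}$ of full measure such that each
$V\in\mathcal V_{t,b}$ satisfies all of them once $j$ is large enough.

\smallskip
\emph{Transfer of a window.}
Fix $V\in\mathcal V_{t,b}$ and any $0<\theta\le1$. Suppose that $r$ is
small and $d_\theta(\mu,r)>t$. Then some $x\in K$ has $\mu(B(x,u))\le u^t$
for all $u\in[r,r^\theta]$. The interval $(R_k/2,R_k]$ meets this window
exactly when $i\le k\le j$, where
\[
 i=\lfloor\theta\log_2(1/r)\rfloor,\qquad j=\lfloor\log_2(1/r)\rfloor.
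\]
For such $k$, any $u$ in the intersection gives
$\mu(B(x,R_k/2))\le u^t\le R_k^t$. Thus $x\in K_{ij}$, and $x_{ij}$ is
defined. Given $u\in[r,r^\theta]$, apply \eqref{eq:good} with the $k$ for
which $R_k/2<u\le R_k$ to obtain
\[
 \mu_V(B(P_Vx_{ij},u^b))\le j^4(2u)^t.
\]
As $u$ runs through $[r,r^\theta]$, the radius $u^b$ runs through
$[r^b,(r^b)^\theta]$. Consequently,
\begin{equation}\label{eq:transfer}
 d_\theta(\mu_V,r^b)\ge\frac tb-\frac{\log(2^tj^4)}{b\theta|\log r|}
 =\frac tb-o(1),\qquad r\to0.
\end{equation}

\smallskip
\emph{Lower bound.}
By Lemma~\ref{lem:formula}, the hypothesis $d_\theta(\mu,r)>t$ holds for
arbitrarily small $r$ if $\overline{\dim}_\theta\mu>t$, and for all small
$r$ if $\underline{\dim}_\theta\mu>t$. In either case,
\eqref{eq:transfer} and the same lemma show that
\[
 D_\theta\mu>t\quad\Longrightarrow\quad D_\theta\mu_V\ge t/b.
\]
Now take $V$ in the intersection of the sets $\mathcal V_{t,b}$ over all
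rational $t>0$ and $b>1+\eta t$. This set has full measure and does not
depend on $\theta$ or on the choice of $D$. Letting
$b\downarrow1+\eta t$ gives $D_\theta\mu_V\ge(1/t+\eta)^{-1}$ for every
positive rational $t<D_\theta\mu$. Letting $t\uparrow D_\theta\mu$ proves
\eqref{eq:main}; if $D_\theta\mu=0$, the lower bound is trivial.
\end{proof}

\section{Transversal families}\label{sec:transversal}

Let $(\Lambda,\nu)$ be a finite measure space. Let $f_\lambda:K\to\R^N$,
$\lambda\in\Lambda$, be continuous maps, jointly measurable in
$(\lambda,x)$, and let $\mu_\lambda$ be the image of $\mu$ under
$f_\lambda$. In place of \eqref{eq:grassmann}, assume that for some
$\alpha>0$,
\begin{equation}\label{eq:transversality}
 \nu\{\lambda:|f_\lambda(x)-f_\lambda(y)|\le u\}
 \lesssim(u/|x-y|)^\alpha,\qquad x\ne y\in K,\quad u>0.
\end{equation}
The lower-bound argument above applies unchanged, with $\alpha$ for $m$.
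Adding one geometric series gives the two-parameter estimate of
\cite[Theorem~4.2(i)]{ZZZZ}.

\begin{theorem}\label{thm:transversal}
Put $p=\max\{q,\alpha\}$. For $\nu$-almost every $\lambda$, the bound
\begin{equation}\label{eq:two-parameter}
 D_\theta\mu_\lambda\ge\min\left\{D_\kappa\mu,\
 \left[\frac1\alpha+\frac\kappa\theta
 \left(\frac1{D_\kappa\mu}-\frac1p\right)\right]^{-1}\right\}
\end{equation}
holds simultaneously for all $\theta,\kappa\in(0,1]$ and both choices
of $D$.
\end{theorem}

\begin{proof}
\emph{Choice of parameters.}
Fix $t>0$, $0<s<\min\{t,\alpha\}$ and $b>1+t(1/\alpha-1/p)$. Use the test
points $x=x_{ij}$ from \eqref{eq:test-sets}. For
$R_{j+1}^{t/s}\le u\le1$, we claim that
\begin{equation}\label{eq:three-regions}
 \int\mu_\lambda(B(f_\lambda(x),u))\,d\nu(\lambda)
 \lesssim u^s+u^\alpha R_i^{t-b\alpha}.
\end{equation}
Apply Fubini's theorem and split $K$ into three regions.
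The ball $B(x,R_j/2)$ has mass at most $R_j^t\lesssim u^s$.
For $i<k\le j$, the annulus $R_k/2<|y-x|\le R_k$ has mass at most
$R_{k-1}^t$. Since $\nu$ is finite and $s<\alpha$,
\eqref{eq:transversality} also holds with exponent $s$, so these annuli
contribute $\lesssim u^s\sum_{k\ge1}R_k^{t-s}\lesssim u^s$.
The region $|y-x|>R_i/2$ contributes
$\lesssim u^\alpha R_i^{t-b\alpha}$ by \eqref{eq:transversality} and
\eqref{eq:tail}, whose proof is valid with any $\alpha>0$ in place of $m$.
This proves the claim.

For each $j$, there are $O(j^2)$ choices of $i$ and of a dyadic $u$ in the
stated range. Apply Markov's inequality and the Borel--Cantelli lemma as
before, and round $u$ up to a dyadic number. For almost every $\lambda$
and all large $j$, we obtain
\begin{equation}\label{eq:good-two}
 \mu_\lambda(B(f_\lambda(x_{ij}),u))
 \lesssim j^4\bigl(u^s+u^\alpha R_i^{t-b\alpha}\bigr),
 \qquad K_{ij}\ne\varnothing,\quad R_{j+1}^{t/s}\le u\le1.
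\end{equation}
Fix a $\lambda$ that has this property for every admissible rational
triple $(s,t,b)$.

\smallskip
\emph{Transfer of a window.}
Let $\theta,\kappa\in(0,1]$, and let $s>0$ be a rational number smaller
than the right side of \eqref{eq:two-parameter}. Taking $\rho=R_*$ in
\eqref{eq:growth} shows that $\mu(B(x,u))\gtrsim u^Q$ for $x\in K$, small
$u$ and any finite $Q>q$. Hence $D_\kappa\mu\le q\le p$, and so
$s<\alpha$. Choose a rational $t\in(s,D_\kappa\mu)$, and then a rational
$b>1+t(1/\alpha-1/p)$, such that
\begin{equation}\label{eq:exponents}
 \frac1s\ge\frac1\alpha+\frac\kappa\theta\left(\frac bt-\frac1\alpha\right).
\end{equation}
This is possible because $b/t-1/\alpha$ can be made arbitrarily close to
$1/D_\kappa\mu-1/p$.

Suppose that $r$ is small and $d_\kappa(\mu,r)>t$. As in
Section~\ref{sec:bounds}, $K_{ij}\ne\varnothing$ for the indices with
$R_i/2<r^\kappa\le R_i$ and $R_j/2<r\le R_j$. Every
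$u\in[r^{t/s},r^{\theta t/s}]$ lies in the range of \eqref{eq:good-two},
and \eqref{eq:exponents} gives
\[
 u^{\alpha-s}R_i^{t-b\alpha}
 \lesssim r^{\theta t(\alpha/s-1)-\kappa(b\alpha-t)}\le1.
\]
Thus $\mu_\lambda(B(f_\lambda(x_{ij}),u))\lesssim j^4u^s$ throughout this
window, and $d_\theta(\mu_\lambda,r^{t/s})\ge s-o(1)$.
Since $D_\kappa\mu>t$, Lemma~\ref{lem:formula} yields
$D_\theta\mu_\lambda\ge s$. Letting $s$ increase to the right side of
\eqref{eq:two-parameter} finishes the proof.
\end{proof}

\end{document}
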